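# A direct proof of the Levin–Wang theorem on complements of $n$ nef divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin and Wang proved that non-Archimedean entire curves, and integral points over $\mathbb Q$ or an imaginary quadratic field, degenerate in the complement of $n$ suitable nef divisors on an $n$-dimensional variety. We prove their theorem in full, in both settings at once, by one dimension count and the triangle inequality. The proof uses no blow-ups, no height or Nevanlinna theory, and no earlier degeneracy theorem. The same method weakens the hypothesis needed for a uniform exceptional set.

## 1. Introduction

Throughout, $(k,|\cdot|)$ is one of the following:

* **(A)** an algebraically closed field of any characteristic, complete for a nontrivial non-Archimedean absolute value;
* **(B)** $\mathbb Q$ or an imaginary quadratic field, with the usual absolute value.

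Let $X$ be a smooth, geometrically irreducible projective variety of dimension $n$ over $k$. Let $D_1,\dots,D_n$ be effective divisors over $k$, and put $D=\sum D_i$ and $U=X\setminus D$. As in [LW], the $D_i$ meet transversally and their common points are rational. We use only the following part of this assumption.

> **(T)** Every point $P\in\bigcap D_i$ is $k$-rational, and local equations of $D_1,\dots,D_n$ generate the maximal ideal of $\mathcal O_{X,P}$.

In case (A), an *entire curve* is an analytic map $f:k\to U$. For each $\phi\in\mathcal O(U)$, the composite $\phi\circ f$ is then an everywhere convergent power series.

In case (B), a set $R\subset U(k)$ is *integral* if for each $\phi\in\mathcal O(U)$ there is an integer $a\ge1$ with $a\phi(R)\subset\mathcal O_k$. This is the definition in [Lev, §2]. It includes the sets defined by local heights in [LW]: if $\operatorname{div}\phi+mD\ge0$, then $\log|\phi|_v\le m\,h_{D,v}+c_v$, with $c_v=0$ for almost all $v$.

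**Theorem 1** (Levin–Wang [LW, Theorems 1.5A and 1.5B]). *Assume (T), and let the $D_i$ be nef.*

**(a)** *Let $n\ge2$. Suppose that for each $i$, either $D_i^n>1$, or $D_i^n=1$ and $K_X\cdot D_i^{n-1}<1-n$. Then no entire curve and no integral set is Zariski dense in $X$.*

**(b)** *Suppose that $D_i^n>1$ for all $i$. Then there is a proper closed subset $Z\subset X$ that contains every nonconstant entire curve, and all but finitely many points of every integral set.*

The condition $n\ge2$ in (a) is implicit in [LW]. For $n=1$, the first alternative is covered by (b). The second gives $U=\mathbb A^1$, where the conclusion is false.

### Previous proofs

Levin and Wang blow up the points of $\bigcap D_i$. They estimate the Iitaka dimensions of the divisors $\pi^*D_i-E_j$, using exact sequences on the exceptional divisors and a theorem of Matsusaka. They then lift the curves or points to the blow-up and invoke two earlier theorems on divisors with empty intersection. These are the theorem of An, Levin and Wang [ALW] in case (A), and Levin's higher-dimensional Runge theorem [Lev] in case (B).

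Garcia-Fritz and Pasten [GP, Theorem 1.4] reproved and generalized part (b) in case (B). They combine a criterion on approximation coefficients, proved with heights relative to subschemes, with a GCD bound. That argument needs the strict inequality $D_i^n>1$, and they do not treat case (A). I know of no proof of the whole theorem other than the original one.

### What is new

The proof below rests on one observation. Let $u_1,\dots,u_n$ be local equations of the $D_i$. A function
$$\sum_{|\alpha|=m}g_\alpha\,\Big(\frac{u_1}{u_i}\Big)^{\alpha_1}\cdots\Big(\frac{u_n}{u_i}\Big)^{\alpha_n}$$
with bounded coefficients is bounded wherever $|u_i|$ is the largest of the $|u_j|$. Riemann–Roch supplies regular functions on $U$ of this form for every $i$, and at every point some $|u_i|$ is the largest.

This has three consequences for the proof.

* There is no reduction to divisors with empty intersection. The theorems of [ALW] and [Lev] are neither cited nor reproved as a separate step.
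* One construction treats points on and off $\bigcap D_i$, both fields, and both parts of the theorem. Cases (A) and (B) differ only in Lemma 2.
* The exceptional set is simply the zero locus of finitely many auxiliary sections.

The outside inputs are the Nullstellensatz, Riemann–Roch and Fujita's vanishing theorem. Sections 2 and 3 contain the complete proof.

Section 4 gives two by-products. The first shows that (b) holds for nef and big $D_i$ as soon as *one* number $D_i^n$ exceeds $1$, or the $D_i$ have two common points. To my knowledge this is new. The second recovers the criterion of [LW] for ruled surfaces without Siegel's theorem.

The individual tools are classical. The use of bounded regular functions is Runge's principle, as in [Lev]. Lemma 3 is a standard step in the construction of Weil functions; compare [BG, §2.2] and [Lev, Lemma 5]. The count of vanishing conditions at a point is also used in [LW] and [GP]. Subtracting a hyperplane section in (b) is Kodaira's trick.

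## 2. Three standard facts

Fix an embedding $X\subset\mathbb P^N$, with coordinates $y_0,\dots,y_N$ and hyperplane class $H$. Write $\|\cdot\|$ for the maximum norm.

**Lemma 2** (Liouville). *Let $R$ be an integral set or the image of an entire curve $f$. Let $\Phi_1,\dots,\Phi_t$ be morphisms from $U$ to affine spaces, and suppose that $\min_\nu\|\Phi_\nu\|\le C$ on $R$ for some $C>0$. Then $R$ lies in finitely many fibres of the $\Phi_\nu$. For an entire curve, one fibre suffices.*

*Proof.* In case (B), $\mathcal O_k$ is discrete in $\mathbb C$. So each $\Phi_\nu$ takes only finitely many values of norm at most $C$ on $R$.

In case (A), suppose that each $\Phi_\nu\circ f$ has a nonconstant coordinate $\sum_l a_{\nu l}z^l$. Choose $r_0>0$ with $\max_l|a_{\nu l}|r_0^l>C$ for all $\nu$. On $[r_0,2r_0]$ only finitely many terms $|a_{\nu l}|r^l$ ever exceed $C$, and two such terms of one series agree for at most one $r$. Since $|k^*|$ is dense in $\mathbb R_{>0}$, there is a $z$ with $|z|\in[r_0,2r_0]$ at which each series has a single largest term. Then $\|\Phi_\nu(f(z))\|>C$ for all $\nu$, a contradiction. ∎

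**Lemma 3** (Compactness). *For each closed point $P\in X$, let $W_P$ be a Zariski neighbourhood of $P$ and let $G_P\subset\mathcal O(W_P)$ be finite. Then there are a finite set $T$ of closed points and a constant $C$ with the following property. For each $x\in X(k)$ there is $P\in T$ such that $x\in W_P$ and $|g(x)|\le C$ for all $g\in G_P$.*

*Proof.* Choose a form $Q_P$ of positive degree with $P\in X\cap\{Q_P\ne0\}\subset W_P$. After replacing $Q_P$ by a power, each $g\in G_P$ is a form divided by $Q_P$. Finitely many $Q_P$, say those with $P\in T$, have no common zero on $X$. The Nullstellensatz gives $e\ge1$ and forms $B_{jP}$ with
$$y_j^e=\sum_{P\in T}B_{jP}Q_P\quad\text{on }X\qquad(0\le j\le N).$$
Scale the coordinates of $x$ to have norm $1$. Each fixed form is then bounded at $x$, independently of $x$. The identities show that $\max_{P\in T}|Q_P(x)|\ge c$ for a constant $c>0$. Take $P$ attaining this maximum. ∎

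**Lemma 4** (Riemann–Roch). *If $L$ is a nef divisor and $A$ is any divisor on $X$, then*
$$h^0(mL-A)\ \ge\ \frac{L^n}{n!}\,m^n-\frac{(K_X+2A)\cdot L^{n-1}}{2(n-1)!}\,m^{n-1}-O(m^{n-2}).$$

*Proof.* By Riemann–Roch, the two displayed terms are the leading terms of $\chi(mL-A)$. Also $h^0\ge\chi-\sum_{q\ge2}h^q$. So the lemma follows from the textbook estimate [Laz, Theorem 1.4.40]
$$h^q(\mathcal F(mL))=O(m^{d-q})\qquad(\mathcal F\text{ coherent},\ d=\dim\operatorname{Supp}\mathcal F).$$

We recall why this estimate holds in every characteristic. The case $q=0$ is elementary. Fujita's vanishing theorem [Fuj], valid over any field, gives $b\ge1$ such that $H^q(\mathcal F(bH+M))=0$ for all $q>0$ and all nef $M$. Take $B\in|bH|$ avoiding the associated points of $\mathcal F$. For $q>0$ we get $h^q(\mathcal F(mL))\le h^{q-1}(\mathcal F(B+mL)|_B)$, and we conclude by induction on $q$. ∎

## 3. Proof of Theorem 1

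For a closed point $P\in X$, let $u_1,\dots,u_n$ be local equations of $D_1,\dots,D_n$ at $P$, and let $I_P=(u_1,\dots,u_n)\subset\mathcal O_{X,P}$. Given $m\ge1$, view $H^0(X,mD_i)$ as a space of regular functions on $U$, and put
$$V_{P,i}=\{\phi\in H^0(X,mD_i)\ :\ u_i^m\phi\in I_P^m\}.$$

**Proposition 5.** *Fix $m$. For each closed point $P$ and each $i$, let $\Phi_{P,i}$ be a finite tuple of elements of $V_{P,i}$. Then there is a finite set $T$ such that $\min_{P\in T,\,i}\|\Phi_{P,i}\|$ is bounded on $U(k)$.*

*Proof.* By definition, each coordinate $\phi$ of $\Phi_{P,i}$ can be written as
$$\phi=\sum_{|\alpha|=m}g_\alpha\,\frac{u^\alpha}{u_i^m},\qquad g_\alpha\in\mathcal O_{X,P}.\tag{1}$$
Let $G_P$ consist of all the coefficients $g_\alpha$ arising from $\Phi_{P,1},\dots,\Phi_{P,n}$. Let $W_P$ be a neighbourhood of $P$ on which they are regular and each $u_j$ is an equation of $D_j$. Lemma 3 gives $T$ and $C$.

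For $x\in U(k)$, take $P\in T$ as in that lemma, and choose $i$ with $|u_i(x)|$ maximal. Every term of (1) then has absolute value at most $C$ at $x$. ∎

It remains to choose the $\Phi_{P,i}$. By (T), the ideal $I_P$ is either the unit ideal or the maximal ideal of a smooth rational point. Hence, for every $P$,
$$\dim_k\mathcal O_{X,P}/I_P^m\ \le\ b_m:=\binom{m+n-1}{n}=\frac{m^n}{n!}+\frac{n-1}{2(n-1)!}\,m^{n-1}+O(m^{n-2}).$$
So vanishing modulo $I_P^m$ imposes at most $b_m$ linear conditions on the sections of any line bundle.

**Proof of (a).** Lemma 4 with $A=0$ gives
$$\dim V_{P,i}\ \ge\ h^0(mD_i)-b_m\ \ge\ \frac{D_i^n-1}{n!}\,m^n+\frac{1-n-K_X\cdot D_i^{n-1}}{2(n-1)!}\,m^{n-1}-O(m^{n-2}).$$
The right side is independent of $P$, and by hypothesis it tends to infinity. Fix $m$ so large that every $V_{P,i}$ has dimension at least $2$. Let $\Phi_{P,i}\in V_{P,i}$ be a nonconstant function. By Proposition 5 and Lemma 2, an entire curve or an integral set lies in finitely many level sets of nonconstant functions. It is therefore not Zariski dense. ∎

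**Proof of (b).** By Lemma 4 with $A=H$, we can fix $m$ with $h^0(mD_i-H)>b_m$ for all $i$. For each $P$ and $i$ there is then a nonzero section $s_{P,i}$ of $\mathcal O(mD_i-H)$ that vanishes modulo $I_P^m$. The tuple
$$\Phi_{P,i}=(s_{P,i}\,y_0,\ \dots,\ s_{P,i}\,y_N)\tag{2}$$
has coordinates in $V_{P,i}$.

If $x\in U(k)$ and $s_{P,i}(x)\neq0$, then $\Phi_{P,i}(x)$ is a nonzero vector of homogeneous coordinates of $x$. So every fibre of $\Phi_{P,i}$ either lies in $\{s_{P,i}=0\}$ or has at most one point. Take $T$ from Proposition 5. By Lemma 2, the set
$$Z=\bigcup_{P\in T}\ \bigcup_{i=1}^n\ \{s_{P,i}=0\}$$
has the required property. ∎

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### 4.1. A weaker hypothesis in (b)

**Theorem 6.** *Assume (T), and let the $D_i$ be nef with $D_i^n\ge1$. If $D^n>n^n$, then the conclusion of Theorem 1(b) holds.*

The number $D^n$ is a sum of $n^n$ terms $D_{i_1}\cdots D_{i_n}$. Each is at least $1$, by the inequality $(D_{i_1}\cdots D_{i_n})^n\ge\prod_j D_{i_j}^n$ for nef divisors [Laz, Theorem 1.6.1]. So the hypothesis fails only when all these terms equal $1$. In particular it holds if one $D_i^n$ exceeds $1$, or if $\bigcap D_i$ has at least two points.

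The inequality must be strict. For $n$ coordinate hyperplanes in $\mathbb P^n$ we have $D^n=n^n$, and $U=\mathbb G_m^{n-1}\times\mathbb A^1$ is covered by affine lines.

*Proof.* We use weighted vanishing orders, as is usual in Diophantine approximation. Choose $\varepsilon>0$ such that $\lambda=n+(n-1)\varepsilon$ satisfies $\lambda^n<D^n$. At each closed point $P$, define ideals
$$J_0=(u^\alpha:\ |\alpha|\ge\lambda m),\qquad J_j=(u^\alpha:\ |\alpha|+\varepsilon\alpha_j\ge m)\quad(1\le j\le n).$$
If $P\notin\bigcap D_i$, these are the unit ideal. Otherwise, counting monomials shows that their colengths are, respectively,
$$\frac{\lambda^nm^n}{n!}+O(m^{n-1})\qquad\text{and}\qquad\frac{m^n}{(1+\varepsilon)\,n!}+O(m^{n-1}).$$
By Lemma 4, for one large $m$ and every $P$ there are nonzero sections

* $s_0$ of $\mathcal O(mD-H)$, vanishing modulo $J_0$;
* $s_{ij}$ of $\mathcal O(mD_i-H)$, vanishing modulo $J_j$, for each $i\ne j$.

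Form tuples $\Phi_{P,0}$ and $\Phi_{P,ij}$ from these sections as in (2). Their coordinates are finite sums
$$\sum_{|\alpha|\ge\lambda m}g_\alpha\frac{u^\alpha}{(u_1\cdots u_n)^m}\qquad\text{and}\qquad\sum_{|\alpha|+\varepsilon\alpha_j\ge m}g_\alpha\frac{u^\alpha}{u_i^m},$$
respectively. Apply Lemma 3 as in Proposition 5, now also including $u_1,\dots,u_n$ in $G_P$.

Given $x\in U(k)$, take the resulting $P\in T$, and choose $i$ with $t=|u_i(x)|$ maximal. Then $0<t\le C$. There are two cases.

* Suppose $|u_j(x)|\le t^{1+\varepsilon}$ for some $j\ne i$. Then each term in $\Phi_{P,ij}(x)$ has absolute value at most $Ct^{|\alpha|+\varepsilon\alpha_j-m}$.
* Otherwise $|u_1(x)\cdots u_n(x)|\ge t^\lambda$. Then each term in $\Phi_{P,0}(x)$ has absolute value at most $Ct^{|\alpha|-\lambda m}$.

Only finitely many exponents of $t$ occur, and all are nonnegative. So the minimum of the norms of these finitely many tuples is bounded on $U(k)$. Conclude as in the proof of Theorem 1(b). ∎

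### 4.2. Very ample divisors

For very ample divisors, the case $m=1$ of Proposition 5 identifies the exceptional curves. Call a curve $\Lambda\cong\mathbb P^1_k$ in $X$ *special* if it meets $D$ in a single point and $\Lambda\cdot D_i=1$ for some $i$.

**Proposition 7.** *Assume (T), and let the $D_i$ be very ample. Every nonconstant entire curve lies on a special curve. Every integral set lies, apart from finitely many points, on finitely many special curves.*

*Proof.* Take $m=1$, and let $\Phi_{P,i}$ be a basis of $V_{P,i}$. Note that $1\in V_{P,i}$. If $P\notin\bigcap D_j$, then $V_{P,i}=H^0(X,D_i)$ and $\Phi_{P,i}$ is injective. Otherwise, in the embedding by $|D_i|$, the space $V_{P,i}$ consists of the linear forms vanishing at $P$. So each fibre of $\Phi_{P,i}$ lies on a line through $P$.

By Proposition 5 and Lemma 2, it remains to treat an entire curve or integral set lying on one such line $\Lambda$. We may assume that $\Lambda\subset X$ and $\Lambda\not\subset D$, since otherwise $\Lambda\cap U$ is finite. Identify $\Lambda\setminus\{P\}$ with $\mathbb A^1_k$.

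If $\Lambda$ is not special, it meets $D$ in a second closed point. The minimal polynomial $\psi$ of that point is a nonconstant unit on $\Lambda\cap U$. Since $U$ is affine, $\psi$ and $1/\psi$ extend to regular functions on $U$. On $\Lambda\cap U$ we have $\min(|\psi|,|1/\psi|)\le1$. By Lemma 2, the entire curve is constant and the integral set is finite. ∎

Now let $X$ be a rational ruled surface, with fibre $F$ and minimal section $C_0$, where $C_0^2=-e$. An ample divisor has class $aC_0+bF$ with $a>0$ and $b>ae$, and it is very ample. An irreducible curve of class $cC_0+dF$ other than $C_0$ and $F$ has $c,d>0$ [Har, V.2.18]. Its degree is therefore $ad+c(b-ae)\ge2$. So special curves are fibres or sections equivalent to $C_0$. Conversely, such a fibre or section over $k$ that meets $D$ in one point gives a copy of $\mathbb A^1$ in $U$. This is the criterion of [LW, Theorems 1.9A(b) and 1.9B(b)].
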